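\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Af}{\mathbb{A}^n(\F_q)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Proof of Heath-Brown's Refinements of Warning's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A system of polynomials over a finite field, in more variables than its
total degree, has many zeros as soon as it has one. Heath-Brown
\cite{HB} showed that the classical lower bound can be improved whenever
the zeros do not form a linear space. In this note we obtain all of his
bounds from one averaging argument.

Let $f_1,\ldots,f_r\in\F_q[x_1,\ldots,x_n]$ have total degrees at most
$d_1,\ldots,d_r$, and put $d=d_1+\ldots+d_r$. We write $Z$ for the set
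of their common zeros in $\Af$, and
\[\cN(S):=\#(Z\cap S)\;\;\;(S\subseteq\Af).\]
A \emph{linear space} will mean any translate of a vector subspace, and
an \emph{$e$-plane} is a linear space of dimension $e$. Building on work
of Chevalley \cite{Chev}, Warning \cite{Warn} proved in 1935 that
\begin{equation}\label{warning}
\cN(\Af)\ge q^{n-d}\;\;\;(n>d,\;Z\ne\emptyset).
\end{equation}
In 1964 Ax \cite{Ax} showed that
\begin{equation}\label{ax}
q\mid\cN(\Af)\;\;\;(n>d).
\end{equation}
On restricting the polynomials, it follows that $q\mid\cN(L)$ for every
linear space $L$ of dimension greater than $d$. Ax's theorem is the
starting point of \cite{HB}, and it is the only result we shall assume.
Heath-Brown first derives the following congruence from it.

\begin{theorem}[Heath-Brown]\label{cong}
If $L$ is a linear space of dimension at least $d$, then the residue of
$\cN(L)$ modulo $q$ is unchanged when $L$ is translated.
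\end{theorem}

For completeness we include a condensed form of his proof. Our real
subject is the next result, to which most of \cite{HB} is devoted.

\begin{theorem}[Heath-Brown]\label{main}
Let $n>d$, and assume that $Z$ is neither empty nor a linear space. Then
\begin{enumerate}
\item[(i)] $\cN(\Af)>q^{n-d}$;
\item[(ii)] $\cN(\Af)\ge 2q^{n-d}$ when $q\ge 4$; and
\item[(iii)] $\cN(\Af)\ge q^{n+1-d}/(n+2-d)$ when $f_1,\ldots,f_r$ are
homogeneous.
\end{enumerate}
\end{theorem}

The original proof enlarges a line or plane as far as possible without
adding zeros, and divides into cases according to the dimension reached.
It also needs four combinatorial statements about spanning subsets of
affine space, each proved by induction. For part (iii) there is in
addition a parameter to be chosen, and a numerical inequality with
exceptional cases. Leep and Petrik \cite{LP} dispensed with the hardest
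of the four statements while keeping the rest of this framework. They
also sharpened (i) and (iii) slightly, and extended (ii) to $q=3$.

Our method is to take a line with as few zeros as possible, subject to
its having at least two, and to average over the $d$-planes containing
it. This requires no induction, no cases according to dimension and no
parameter, and it does not use (\ref{warning}). In the homogeneous case
it gives the further bound
\begin{equation}\label{third}
\cN(\Af)>\tfrac13(q-1)q^{n-d},
\end{equation}
in which the denominator no longer grows with $n-d$. This has the right
order of magnitude, since \cite{HB} exhibits a quadratic form with
$(q-1+q^{-1})q^{n-d}$ zeros. One extra paragraph, at the end of the
note, recovers the extension of (ii) to $q=3$.

Several of the ingredients are borrowed. Counting zeros on all the
translates of a $d$-plane goes back to Warning, and its use modulo $q$
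is due to Heath-Brown. So is the idea of starting from a line or plane
on which $Z$ fails to be linear. Averaging over linear spaces is a
standard device, which Asgarli \cite{Asg} used to prove
(\ref{warning}). The step of joining a zero on the line to a zero off it
appears in Leep and Petrik's treatment of (ii), and is akin to the proof
of \cite[Lemma 2(iv)]{HB}. What we add is the inequality (\ref{key})
below, which serves for both (ii) and (iii), and the simultaneous
average over a $d$-plane and its translate through the origin.

The latter also repairs a step in the earlier proofs of (iii). The arXiv
versions of \cite{HB} and \cite{LP} both use the identity
$\cN(L')=1+(q-1)\cN(L)$, where $L$ is a $d$-plane missing the origin and
$L'$ is the vector space it spans. This overlooks the non-trivial zeros
on the translate of $L$ through the origin. For example, the form
$x_1x_2-x_3^2$ and the plane $x_3=1$ give $\cN(L)=q-1$ and
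$\cN(L')=q^2$.

\section{Proofs}

We begin with Theorem \ref{cong}. Let $L=\mathbf{c}+V$, where the vector
space $V$ has basis $\mathbf{v}_1,\ldots,\mathbf{v}_e$ with $e\ge d$.
Put $g_i(x_0,\x)=x_0^{d_i}f_i(\x/x_0)$, and consider the system
\[g_i(y_0,\;y_0\mathbf{c}+y_1\mathbf{v}_1+\ldots+y_e\mathbf{v}_e)=0
\;\;\;(1\le i\le r)\]
in $e+1>d$ variables. Each non-zero value of $y_0$ contributes $\cN(L)$
solutions, while the number $A$ of solutions with $y_0=0$ is independent
of $\mathbf{c}$. By (\ref{ax}) we have $q\mid(q-1)\cN(L)+A$. Hence
$\cN(L)\equiv A\pmod q$ for every $\mathbf{c}$, as required.
\bigskip

For Theorem \ref{main} we use two elementary facts, whose proofs we
postpone.

\begin{lemma}\label{mean}
Let $F$ be a linear space with $\cN(F)\ge 1$, and let
$\dim F\le e\le n$. As $L$ runs over the $e$-planes containing $F$, the
mean value of $\cN(L\setminus F)$ is less than $q^{e-n}\cN(\Af)$.
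\end{lemma}

\begin{lemma}\label{start}
Assume that $Z$ is neither empty nor a linear space. If $q\ge 3$ there
is a line $F$ with $2\le\cN(F)\le q-1$. If $q=2$ there is a $2$-plane
$F$ with $\cN(F)=3$.
\end{lemma}

Write $\cN(\Af)=\mu q^{n-d}$. Choose $F$ as in Lemma \ref{start}, with
$t=\cN(F)$ as small as possible. Since $q\nmid t$ we have $\dim F\le d$,
by (\ref{ax}). Lemma \ref{mean} then says that $\cN(L\setminus F)$ has
mean less than $\mu$ over the $d$-planes $L\supseteq F$. We also note
that the $q^{n-d}$ translates of any $d$-plane $L$ partition $\Af$. Thus
if $v$ is the least non-negative residue of $\cN(L)$ modulo $q$, Theorem
\ref{cong} gives
\begin{equation}\label{cover}
\cN(\Af)\ge\cN(L)+(q^{n-d}-1)v.
\end{equation}

To prove (i), suppose that $\mu\le 1$. Then some $d$-plane
$L\supseteq F$ has $\cN(L\setminus F)=0$. For this plane $\cN(L)=t\ge 2$
and $v\ge 1$, so that (\ref{cover}) yields $\mu>1$, a contradiction.

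When $q=2$, both (iii) and (\ref{third}) follow from (i). We may
therefore take $q\ge 3$. Then $F$ is a line, and by the choice of $F$
any line through two zeros contains at least $t$ zeros. We claim that
every $d$-plane $L\supseteq F$ satisfies
\begin{equation}\label{key}
2\cN(L\setminus F)\ge q-1\;\;\;\mbox{if}\;\;\;\cN(L)\ge q.
\end{equation}
Indeed, we then have $\cN(L\setminus F)\ge q-t>0$. A line joining a zero
in $L\setminus F$ to a zero in $F$ lies in $L$ and meets $F$ only once,
so that we also have $\cN(L\setminus F)\ge t-1$. Adding these two bounds
proves the claim.

For (ii), suppose that $q\ge 4$ and $\mu<2$. Some $d$-plane
$L\supseteq F$ has $\cN(L\setminus F)\le 1$, and (\ref{key}) then shows
that $2\le\cN(L)\le q-1$. Now (\ref{cover}) yields $\mu\ge 2$, a
contradiction.

For (iii), let $F_0$ and $L_0$ denote the translates of $F$ and $L$
through the origin. Since $Z$ is now closed under scalar multiplication,
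$\cN(F_0)$ is $1$ or $q$, and $\cN(L_0\setminus F_0)$ is a multiple of
$q-1$. We deduce that
\[2\cN(L\setminus F)+\cN(L_0\setminus F_0)\ge q-1\]
for every $d$-plane $L\supseteq F$. This is clear if the second term is
non-zero. If it vanishes, Theorem \ref{cong} gives
\[\cN(L)\equiv\cN(L_0)=\cN(F_0)\equiv 0\mbox{ or }1\pmod q.\]
As $\cN(L)\ge 2$ we must then have $\cN(L)\ge q$, and (\ref{key})
applies.

As $L$ runs over the $d$-planes containing $F$, its translate $L_0$ runs
exactly once over those containing $F_0$. Taking means, and applying
Lemma \ref{mean} to both $F$ and $F_0$, we obtain
\[3\mu>q-1,\]
which is (\ref{third}). If $n-d=1$ then $\mu$ is an integer by
(\ref{ax}), whence $3\mu\ge q$. If $n-d\ge 2$ we add the inequality
$\mu>1$ to get $4\mu>q$. In either case $(n+2-d)\mu\ge q$, and this is
(iii).
\bigskip

It remains to prove the lemmas. Lemma \ref{mean} is trivial if $F=\Af$.
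Otherwise, the invertible affine maps preserving $F$ act transitively on
the points outside $F$. All such points therefore lie in the same
proportion of the planes $L$, namely
\[\frac{q^e-\#F}{q^n-\#F}\le q^{e-n}.\]
We now sum over the zeros outside $F$, of which there are fewer than
$\cN(\Af)$.

For Lemma \ref{start} we translate so that $\mathbf{0}\in Z$. If $q=2$
then $Z$ cannot be closed under addition, and we take
$F=\{\mathbf{0},\x,\y,\x+\y\}$ with $\x,\y\in Z$ and $\x+\y\notin Z$.
Now let $q\ge 3$, and suppose that every line through two zeros lies in
$Z$. Then $Z$ is closed under scalar multiplication. It is also closed
under addition, since for $\lambda\ne 0,1$ we have
\[\x+\y=\lambda\,\frac{\x}{\lambda}+(1-\lambda)\,\frac{\y}{1-\lambda}.\]
Thus $Z$ would be a linear space, contrary to hypothesis. The proof of
Theorem \ref{main} is now complete.
\bigskip

As a supplement we show that (ii) also holds for $q=3$, as Leep and
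Petrik found. They reduce to a configuration of six zeros and examine it
in coordinates; we count pairs instead. Suppose that $\mu<2$. Here
$t=2$, so Lemma \ref{mean} provides a $(d+1)$-plane $M\supseteq F$ with
$\cN(M)<2+3\mu<8$. Applying (\ref{ax}) and part (i) within $M$, we find
that $\cN(M)=6$. Cut $M$ at random into three parallel $d$-planes. Two
given points fall in the same part with probability
$(3^d-1)/(3^{d+1}-1)<1/3$, so some cut keeps together fewer than $5$ of
the $15$ pairs of zeros. By Theorem \ref{cong} the zeros are divided as
$(2,2,2)$, $(4,1,1)$, $(3,3,0)$ or $(6,0,0)$, and each of the last three
keeps at least $6$ pairs together. Hence some $d$-plane has exactly two
zeros, and (\ref{cover}) gives $\mu\ge 2$, a contradiction.

\end{document}
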